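\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Symplectic couples and Kodaira surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pairs of symplectic forms on closed four-manifolds whose recursion operator has no real eigenvalues. Donaldson asked whether a manifold with such a pair must be holomorphic symplectic. We prove this when the first Betti number is odd: the manifold is diffeomorphic to a primary Kodaira surface, and the two forms are deformation equivalent to the real part of a holomorphic symplectic form. For even first Betti number we show that the manifold is the $K3$ surface or the four-torus, provided that the two forms have a homologically essential Lagrangian torus in common.
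\end{abstract}

\maketitle

\section{Introduction}

A holomorphic symplectic structure on a four-manifold is the same thing as a pair of symplectic forms satisfying $\omega\wedge\eta=0$ and $\omega^2=\eta^2$; see Geiges~\cite{G}. By Kodaira's classification~\cite{BPV}, the closed manifolds carrying such a pair are the $K3$ surface, the four-torus and the primary Kodaira surfaces. In this paper we investigate how much of this classification survives when the two equations are replaced by an open condition.

Any two symplectic forms are related by their recursion operator $A$, defined by
$$
i_X\omega \ = \ i_{AX}\eta \ .
$$
Bande and Kotschick~\cite{BK} showed that, in all dimensions, the holomorphic symplectic case is the case $A^2=-Id$. The open condition we have in mind is that $A$ have no real eigenvalues. It is satisfied by the symplectic couples of Geiges, for which one keeps the equation $\omega\wedge\eta=0$, but asks only that $\omega^2$ and $\eta^2$ define the same orientation. Donaldson~\cite[Question~3]{D} asked whether every closed four-manifold with a pair satisfying the open condition admits a holomorphic symplectic structure; for couples this problem is also discussed in~\cite[Subsection~3.2]{BK}. It is a case of the conjectural classification of symplectic four-manifolds with $c_1=0$. The theorems of Bauer~\cite{Bauer} and Li~\cite{Li1} restrict the Betti numbers of these manifolds, but do not determine their diffeomorphism types.

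Donaldson's parallel question about triples of forms and hyper-K\"ahler structures was answered recently in~\cite{O1}. That theorem requires a third closed form, and if the first Betti number is odd, then no such form exists. Our main result, Theorem~\ref{t:main}, answers the question for pairs in this case. It says that the manifold is diffeomorphic to a primary Kodaira surface, and it also determines the symplectic forms up to deformation. No symmetry or integrability is assumed, and nothing is assumed about the fundamental group.

In Section~\ref{s:pairs} we state the theorem and reduce it to the case of couples with suitable periods. In Section~\ref{s:tori} we apply Seiberg--Witten theory to the circle of symplectic forms spanned by a couple. The use of winding families of symplectic forms to produce pseudoholomorphic tori goes back to Li and Liu~\cite{LL2,Li2}, and for two-spheres of forms it is carried out in~\cite{O1}. For the invariant circle on the Kodaira--Thurston manifold the tori were counted by Evans and K\c{e}dra~\cite{EK}. Unlike a two-sphere, a circle does not give tori through every point. We shall see that it does give a non-separating three-torus fibered by symplectic tori. In Section~\ref{s:Kodaira} we show that this one hypersurface determines the whole manifold, because a symplectic cut along it produces a ruled surface. In Section~\ref{s:even} we turn to even first Betti number. There we do not obtain a complete answer. We prove in Theorem~\ref{t:even} that the answer is positive as soon as both forms vanish on a single homologically essential torus.

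\section{Definite pairs and symplectic couples}\label{s:pairs}

Throughout, $M$ is a closed connected four-manifold.

\begin{definition}
Two symplectic forms $\omega$ and $\eta$ on $M$ are a \emph{definite pair} if their recursion operator has no real eigenvalues. A definite pair with $\omega\wedge\eta=0$ is a \emph{symplectic couple}.
\end{definition}

We orient $M$ by $\omega^2$. The pair is definite if and only if every non-trivial linear combination of $\omega$ and $\eta$ is symplectic. Equivalently, the two forms span at every point a plane on which the wedge product is positive definite. This is the hypothesis in Donaldson's question. Two symplectic forms are called deformation equivalent if they are joined by a path of symplectic forms.

We shall prove the following:

\begin{theorem}\label{t:main}
Let $(\omega,\eta)$ be a definite pair on a closed connected four-manifold $M$ with odd first Betti number. Then $M$ admits a complex structure making it a primary Kodaira surface, such that $\omega$ and $\eta$ are deformation equivalent to the real part of a holomorphic symplectic form.
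\end{theorem}

\subsection{Almost complex structures}\label{ss:ac}

We recall some linear algebra from~\cite{D}. Suppose that two $2$-forms, closed or not, span a positive definite plane at every point. Then there is an almost complex structure $J$, unique up to sign, whose anti-invariant $2$-forms are spanned by the given ones. Its complex lines are the planes on which both forms vanish, and its canonical bundle is trivial. A third form tames one of $\pm J$ if and only if the three forms span a positive definite subspace. It is compatible with one of $\pm J$ if, in addition, its wedge products with the first two vanish.

By a $J$-holomorphic curve we mean a finite sum of irreducible closed curves with positive multiplicities, and we identify its homology class with the Poincar\'e dual. We use positivity of intersections and Gromov compactness; see~\cite{MS}. All our almost complex structures have trivial canonical bundle, so that for an irreducible curve $C$ of geometric genus $g$ the adjunction formula reads
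\begin{equation}\label{eq:adj}
C\cdot C \ = \ 2g-2+2\delta \ .
\end{equation}
Here $\delta\geq 0$, with equality exactly when $C$ is embedded.

Given a definite pair, choose a $2$-form $F$ such that $\omega$, $\eta$, $F$ span a positive definite subspace at every point. Then $\omega$ tames an almost complex structure $J$ defined by $\eta$ and $F$. In particular $c_1(\omega)=0$. By~\cite[Theorem~1.1]{O2}, an almost complex structure on a closed four-manifold that is tamed by a symplectic form is compatible with a symplectic form. If $\omega'$ is such a form for $J$, then $(\omega',\eta)$ is a couple, and the segment from $\omega$ to $\omega'$ consists of forms taming $J$. It therefore suffices to prove Theorem~\ref{t:main} for couples. This reduction is the only place where we use~\cite{O2}.

\subsection{Betti numbers}

The next lemma is well known.

\begin{lemma}\label{l:betti}
If $M$ has a definite pair, then $b^+=2$ or $3$, according to whether $b_1$ is odd or even. In the first case $b_1=3$, the Euler characteristic and the signature vanish, and the intersection form is the sum of two hyperbolic planes.
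\end{lemma}

\begin{proof}
The pair gives $b^+\geq 2$. By~\cite{Bauer,Li1}, a closed symplectic four-manifold with $c_1=0$ has $b^+\leq 3$. The equation $2\chi+3\sign=c_1^2=0$ says that $\sign=4(b_1-1-b^+)$. As $M$ is spin, Rokhlin's theorem gives $b_1\equiv 1+b^+ \pmod 4$. If $b^+=2$, then $\sign\leq 2$ forces $b_1=3$ and $\sign=0$. The intersection form is then even and unimodular of signature $(2,2)$.
\end{proof}

\subsection{Perturbations of couples}

Let $(\omega,\eta)$ be a couple on a manifold with $b^+=2$, and let $\Lambda$ be the image of $H^2(M;\Z)$ in $H^2(M;\R)$. We say that the couple is \emph{adapted} to a primitive class $e\in\Lambda$ if
$$
\Lambda\cap[\eta]^{\perp}=\Z e \qquad\textrm{and}\qquad [\omega]\cdot e>0 \ .
$$
The hyperplane $[\eta]^\perp$ has signature $(1,2)$, and the orthogonal complement of $[\omega]$ in it is negative definite. We can therefore fix a class $n\in[\eta]^\perp$ with $n^2=0$ and $[\omega]\cdot n>0$.

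\begin{lemma}\label{l:adapt}
If $e\in\Lambda$ is primitive and its ray is sufficiently close to that of $n$, then there is a couple $(\omega',\eta')$ adapted to $e$, with $\omega'$ deformation equivalent to $\omega$.
\end{lemma}

\begin{proof}
The hyperplane $e^\perp$ passes close to $[\eta]$, so it contains the class of a closed form $\eta'$ that is $C^\infty$-close to $\eta$. By avoiding countably many proper subspaces of $e^\perp$ we arrange $\Lambda\cap[\eta']^\perp=\Z e$. Now $\omega\wedge\eta'$ is small. Hence $(\omega+k\eta')\wedge\eta'=d\xi$ for a small constant $k$ and a $C^1$-small three-form $\xi$. As $\eta'$ is non-degenerate, we can write $\xi=\lambda\wedge\eta'$. The closed form $\omega'=\omega+k\eta'-d\lambda$ is close to $\omega$ and satisfies $\omega'\wedge\eta'=0$.
\end{proof}

To see that there are enough such classes, identify $\Lambda$ with the integral $2\times 2$ matrices, the square of a class being twice the determinant. The null vectors are the matrices of rank one. Thus the rays of integral null vectors are dense in the null cone, and every non-empty open subset of this cone spans $H^2(M;\R)$. Every primitive null vector is equivalent under $SL_2(\Z)\times SL_2(\Z)$ to the elementary matrix $E_{12}$, whose ray is the limit of the rays of $Id+kE_{12}$. So Lemma~\ref{l:adapt} applies both to classes of square $0$ and to classes of square $2$.

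\section{Pseudoholomorphic tori}\label{s:tori}

In this section $b^+(M)=2$, and $(\omega,\eta)$ is a couple adapted to a class $e$ of square $0$ or $2$.

\subsection{The circle of symplectic forms}

Let $\FF$ be the space of $2$-forms $F$ with $F\wedge\omega=F\wedge\eta=0$ and $F^2=\omega^2$. Each $F\in\FF$ defines a conformal structure, whose self-dual forms are spanned by $\omega$, $\eta$ and $F$. For $t\in S^1=\R/2\pi\Z$ consider the symplectic form
$$
\omega_t \ = \ \cos t\ \omega+\sin t\ \eta \ .
$$
Let $g_t$ be the metric in this conformal class for which $\omega_t$ has length $\sqrt 2$, and let $J_t$ be the resulting $\omega_t$-compatible almost complex structure. We write $J_F$ for $J_0$. Its anti-invariant forms are spanned by $\eta$ and $F$.

\begin{lemma}\label{l:local}
If $C$ is a $J_t$-holomorphic curve in the class $e$, then $t=0$, and $C$ is irreducible of multiplicity one.
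\end{lemma}

\begin{proof}
Self-dual forms orthogonal to $\omega_t$ vanish on the complex lines of $J_t$. On such a line we therefore have
$$
\eta \ = \ \frac{\eta\wedge\omega_t}{\omega_t^2}\ \omega_t \ = \ \sin t\ \frac{\eta^2}{\omega_t^2}\ \omega_t \ .
$$
Now $[\eta]\cdot e=0$ implies $\sin t=0$, and $[\omega]\cdot e>0$ excludes $t=\pi$. Thus $\eta$ vanishes on every component of $C$. The class of each component is then an integral multiple of $e$, and it is a positive multiple because the component has positive $\omega$-area.
\end{proof}

\subsection{Wall crossing}

Choose a basis $a_1,a_2,a_3$ of $H^1(M;\Z)$, and set
$$
\beta_e \ = \ \langle e\,a_1a_2,[M]\rangle\, a_3+\langle e\,a_2a_3,[M]\rangle\, a_1+\langle e\,a_3a_1,[M]\rangle\, a_2 \ \in \ H^1(M;\Z) \ .
$$
This class is non-zero if and only if $e$ pairs non-trivially with some product of two classes of degree one.

\begin{proposition}\label{p:wall}
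Let $F\in\FF$. If $e^2=2$, then there is a $J_F$-holomorphic curve in the class $e$. If $e^2=0$, then every smooth loop $\gamma$ with $\beta_e(\gamma)\neq 0$ meets a $J_F$-holomorphic curve in the class $e$.
\end{proposition}

\begin{proof}
Let $E$ be a line bundle whose Chern class lifts $e$. The forms $\omega$, $\eta$, $F$ trivialize the bundle of self-dual forms, and so determine a spin structure. Clifford multiplication by $\omega_t$ splits the positive spinors into two line bundles. Over $S^1\times M$ these are pulled back from the equator of the unit sphere in $\R^3$, and so are trivial. Thus the canonical $Spin^c$-structures of the $\omega_t$, twisted by $E$, form a constant family.

We consider the Seiberg--Witten equations for this family, with the metrics $g_t$ and with Taubes's perturbation, which is $-r\omega_t/4$ plus a term independent of $r$; see~\cite[Section~2.3]{LL2}. A solution consists of $t\in S^1$, a connection on $E$, and a spinor, whose first component $\psi_0$ is a section of $E$. The $g_t$ are conformal to each other and $b^+=2$, so for all $t$ the self-dual harmonic forms are the linear combinations of $\omega$ and $\eta$. Reducible solutions occur only when the harmonic part of the perturbation is one particular point of this plane, the wall. For large $r$ our loop of perturbations winds once around the wall. We use the following two results.

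\smallskip
(a) \emph{The wall crossing formula for families}~\cite[Section~4]{LL2}, \cite{BaK}. After a generic small further perturbation, the gauge equivalence classes of solutions form a closed oriented manifold $\NN$ of dimension $e^2+1$. The connection defines a map $h\colon\NN\to\Pic=H^1(M;\R)/H^1(M;\Z)$. Up to sign, $h_*[\NN]$ is Poincar\'e dual to the Segre class $s_{1-d}$ of the index bundle of the Dirac operators parametrized by $\Pic$, where $d=e^2/2$ is the rank of this bundle. (Fill in the loop by a disk meeting the wall once. This gives a cobordism from $\NN$ to the link of the torus of reducibles, and the link is modeled on the projectivized kernels of the Dirac operators.)

\smallskip
(b) \emph{Taubes's compactness theorem}~\cite[Theorem~1.3]{T}. Suppose there are solutions with $r_k\to\infty$ and $t_k\to t$. Then there is a $J_t$-holomorphic curve in the class $e$. If the zero sets of the $\psi_0$ all meet a given closed set, then the curve can be taken to meet it too. Taubes states this for fixed $t$. His estimates are uniform over compact families of almost K\"ahler structures, and we use the theorem in this form, as is done in~\cite{O1}; compare also~\cite[Section~1]{LL2}.

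\smallskip
If $e^2=2$, then $h$ has degree $\pm 1$. By compactness of the moduli spaces there are solutions for all large $r$, also without the further perturbation. Now (b) and Lemma~\ref{l:local} give the claim.

If $e^2=0$, then $h_*[\NN]$ is dual to plus or minus the first Chern class of the index bundle. By the index theorem for families this class is
$$
\pm\sum_{i<j}\langle e\,a_ia_j,[M]\rangle\, x_ix_j \ ,
$$
where the $x_i\in H^1(\Pic)=H_1(M)$ are dual to the $a_i$; see~\cite{LL1}. So the holonomy along $\gamma$, considered as a map $\NN\to S^1$, has degree $\pm\beta_e(\gamma)\neq 0$. Suppose that for some large $r$ no solution has a zero of $\psi_0$ on $\gamma$. By compactness this remains true after the further perturbation. Then $\psi_0$ trivializes $E$ along $\gamma$, and integrating the connection form in this trivialization gives a continuous logarithm of the holonomy on all of $\NN$. This is a contradiction. Hence for all large $r$ there is a solution for which $\psi_0$ vanishes somewhere on $\gamma$, and we conclude as before.
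\end{proof}

To apply the second statement we need a class with $\beta_e\neq 0$. The first statement provides one.

\begin{lemma}\label{l:cup}
The cup product $H^1(M;\R)\times H^1(M;\R)\to H^2(M;\R)$ is non-zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:adapt} there is a couple adapted to a class of square $2$. By Proposition~\ref{p:wall} and Lemma~\ref{l:local} this class contains an irreducible curve. Perturb it to an immersed symplectic surface with positive transverse double points~\cite{Mc2}, and smooth the double points. We obtain a connected embedded symplectic surface $\Sigma$ of square $2$, and therefore of genus $2$.

Suppose that a primitive class $a\in H^1(M;\Z)$ restricts to zero on $\Sigma$. The connected fourfold covering defined by $a$ contains four disjoint lifts of $\Sigma$, and so has $b^+\geq 4$. As the covering carries a couple, this contradicts Lemma~\ref{l:betti}. Thus $H^1(M;\R)$ injects into $H^1(\Sigma;\R)$. The image is a three-dimensional subspace of a four-dimensional symplectic vector space, and cannot be isotropic.
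\end{proof}

\subsection{Hypersurfaces fibered by tori}

By Lemma~\ref{l:cup} the linear map $e\mapsto\beta_e$ is non-zero, so it does not vanish on any non-empty open subset of the null cone. Using Lemma~\ref{l:adapt}, we may assume from now on that the couple is adapted to a class with $e^2=0$ and $\beta_e\neq 0$. Let $\MM_F$ be the space of $J_F$-holomorphic curves in this class.

\begin{lemma}\label{l:compact}
The space $\MM_F$ is compact, and consists of pairwise disjoint embedded tori $C$, for which $H_1(C;\Z)\to H_1(M;\R)$ is injective.
\end{lemma}

\begin{proof}
Every $C\in\MM_F$ is irreducible by Lemma~\ref{l:local}. Some product of two classes of degree one has non-zero integral over $C$, so the geometric genus is positive. By~\eqref{eq:adj} the curve is an embedded torus. The same product shows that $H^1(M;\R)\to H^1(C;\R)$ is onto. Distinct curves are disjoint because $e^2=0$.

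A sequence in $\MM_F$ subconverges to a stable map of genus one. By what we have just said, this map has only one non-constant component, which is an embedding of a torus. By stability there are no other components, and so the convergence is smooth.
\end{proof}

The expected dimension of a space of tori is zero. We gain one dimension from the fact that $\eta$ is closed.

\begin{lemma}\label{l:generic}
For generic $F\in\FF$ the space $\MM_F$ is a closed one-manifold. Its non-zero tangent vectors at $C$ are nowhere vanishing normal vector fields along $C$.
\end{lemma}

\begin{proof}
Let $C\in\MM_F$. The surfaces near $C$ are the images of the maps $\exp_v\colon C\to M$ given by small normal vector fields $v$. Such a surface is $J_{F'}$-holomorphic if and only if
$$
\Psi(v,F') \ = \ (\exp_v^*\eta,\ \exp_v^*F')
$$
vanishes. The derivative of $\Psi$ with respect to $v$ at $(0,F)$ is
$$
Dv \ = \ \big(d(i_v\eta)\vert_C,\ (L_vF)\vert_C\big) \ .
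$$
Up to a bundle isomorphism this is the normal Cauchy--Riemann operator of $C$, a real linear operator on a line bundle of degree zero over a torus. It has index zero as an operator with values in all pairs of $2$-forms. However, the first component of $\Psi$ is always exact. We therefore take as the target the subspace of codimension one in which the first form is exact, and then the index is one.

With this target the full derivative of $\Psi$ is onto. Indeed, $C$ is Lagrangian for $\eta$, so $i_v\eta\vert_C$ is an arbitrary one-form, and $d(i_v\eta)\vert_C$ is an arbitrary exact form. The tangent vectors to $\FF$ at $F$ are the anti-self-dual forms, and these restrict to arbitrary $2$-forms on the embedded surface $C$. Applying the Sard--Smale theorem in the usual way~\cite[Chapter~3]{MS}, we find that for generic $F$ the operator $D$ is onto at every $C\in\MM_F$. Then $\MM_F$ is a one-manifold with tangent spaces $\Ker D$.

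By the similarity principle, the zeros of a non-trivial element of $\Ker D$ are isolated and of positive index. As the normal bundle has degree zero, there are none.
\end{proof}

\begin{proposition}\label{p:Y}
There is a non-separating embedded hypersurface $Y=T^2\times S^1$ in $M$ such that all the tori $T^2\times\{\tau\}$ are symplectic for $\omega$.
\end{proposition}

\begin{proof}
Take $F$ generic. Over each component of $\MM_F$ the universal curve is an oriented torus bundle over the circle. Its evaluation map to $M$ is an immersion by Lemma~\ref{l:generic}, and is injective by Lemma~\ref{l:compact}. The monodromy is trivial, because the first homology of the fiber injects into that of $M$. So we obtain finitely many disjoint embedded copies $Y_1,\ldots,Y_k$ of $T^2\times S^1$, whose union contains all the curves in $\MM_F$.

By Proposition~\ref{p:wall}, the class $\beta_e$ vanishes on every loop that is disjoint from all the $Y_i$. If every $Y_i$ were separating, then by the Mayer--Vietoris sequence such loops would generate $H_1(M)$. This is impossible since $\beta_e\neq 0$.
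\end{proof}

\section{Kodaira surfaces}\label{s:Kodaira}

We now forget the second form, and prove the following:

\begin{theorem}\label{t:cut}
Let $(M,\omega)$ be a closed connected symplectic four-manifold with $c_1=0$, $\chi=0$ and $b_1=3$. Suppose that $M$ contains a non-separating hypersurface $Y=T^2\times S^1$ for which all the tori $T^2\times\{\tau\}$ are symplectic. Then $M$ is a nilmanifold for $Nil^3\times\R$, and $\omega$ is deformation equivalent to the real part of a left-invariant holomorphic symplectic form.
\end{theorem}

The proof occupies the next three subsections. It exhibits $M$ as the symplectic sum of a ruled surface with itself along two sections. For sums of two separate manifolds that have $c_1=0$, compare Usher~\cite{U}.

\subsection{A normal form}

After a small perturbation we may assume that $[\omega]$ is rational. Let $\sigma$ be the restriction of $\omega$ to $Y$, and orient $Y$ by $d\tau\wedge\sigma$. A neighborhood of a hypersurface is determined by the restriction of the symplectic form, so $Y$ has a collar $Y\times(-\epsilon,\epsilon)$ on which $\omega=\sigma+ds\wedge d\tau$.

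Let $\sigma_0=\sigma+d\lambda$ be the form with constant coefficients cohomologous to $\sigma$. It has the same integral over the tori as $\sigma$, so $d\tau\wedge\sigma_0>0$. We pass from $\sigma$ to $\sigma_0$ by a standard device; compare~\cite{E}. Choose compactly supported functions $\varphi,\psi\colon(-\epsilon,\epsilon)\to[0,1]$ with $\varphi=1$ near $0$ and $\psi=1$ on the support of $\varphi$. For $k\geq 0$ and $u\in[0,1]$ the closed form
$$
\sigma+u\,d(\varphi\lambda)+(1+k\psi)\,ds\wedge d\tau
$$
agrees with $\omega$ near the ends of the collar, and its square is
$$
2\,ds\wedge\big((1+k\psi)\,d\tau+u\varphi'\lambda\big)\wedge\big((1-u\varphi)\,\sigma+u\varphi\,\sigma_0\big) \ .
$$
This is positive for $u=0$ and all $k$, and for large $k$ and all $u$. Increasing first $k$ and then $u$, we deform $\omega$ so that near $Y$ it equals $\sigma_0+(1+k)\,ds\wedge d\tau$.

The kernel of $\sigma_0$ is a rational line on which $d\tau$ does not vanish. Choose a new linear splitting $Y=T\times S^1$, with coordinates $w$ on the two-torus $T$ and $\theta\in\R/\Z$, such that $\partial_\theta$ spans this line and $d\tau(\partial_\theta)>0$. Then $\sigma_0$ is pulled back from an area form on $T$. After rescaling $s$ we have, near $Y$,
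\begin{equation}\label{eq:normal}
\omega \ = \ \sigma_0+ds\wedge(d\theta+\ell) \ ,
\end{equation}
where $\ell$ is a constant one-form on $T$.

\subsection{The symplectic cut}

Cutting $M$ along $Y$ gives a connected manifold $W$ with two boundary components $Y_+$ and $Y_-$, adjacent to $s>0$ and $s<0$ respectively. Rotation of $\theta$ is a free Hamiltonian circle action near $Y$, and $Y$ is a level set of the moment map. Collapsing the orbits in $Y_\pm$ therefore gives a closed connected symplectic manifold $(Z,\omega_Z)$; see Lerman~\cite{Le}. It contains two disjoint symplectic tori $T_\pm$ of square zero, both isomorphic to $(T,\sigma_0)$.

Locally on $T$ we can add a primitive of $\ell$ to $\theta$. A neighborhood of $T_\pm$ then becomes a symplectic product with a disk, with coordinate $z=\sqrt{|s|/\pi}\,e^{\pm 2\pi i\theta}$. This coordinate is well defined up to a constant phase. We fix a constant complex structure on $T$ compatible with $\sigma_0$, regard $w$ as a complex coordinate, and choose a compatible almost complex structure on $Z$ that is the product structure near $T_\pm$.

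\begin{lemma}\label{l:ruled}
The manifold $Z$ is fibered over a torus by pseudoholomorphic spheres, and $T_+$ and $T_-$ are sections of this fibration.
\end{lemma}

\begin{proof}
We first compute the canonical class $K_Z$. Near $Y$ the canonical bundle of $M$ is trivialized by $\kappa_0=dw\wedge(ds+i(d\theta+\ell))$. On the punctured neighborhoods of $T_\pm$ this trivialization is homotopic to $dw\wedge dz/z$. Let $\kappa$ be a global trivialization on $M$, and let $m$ be the degree of $\kappa/\kappa_0$ along the $\theta$-circles. These circles are positive meridians for $T_+$ and negative meridians for $T_-$. Thus $\kappa$, which trivializes $K_Z$ away from the two tori, has order $m-1$ along $T_+$ and order $-m-1$ along $T_-$. We find
$$
K_Z \ = \ (m-1)\,[T_+]-(m+1)\,[T_-] \ , \qquad K_Z\cdot[\omega_Z] \ = \ -2\int_T\sigma_0 \ < \ 0 \ .
$$
By the theorem of Liu~\cite{Liu} and Ohta--Ono~\cite{OO}, a closed symplectic four-manifold with $K\cdot[\omega]<0$ is rational or ruled.

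We have $\chi(Z)=\chi(M)=0$, and $\sign(Z)=\sign(M)=0$ by Novikov additivity. A rational surface has $\chi>0$. A ruled surface of genus $g$ blown up $k$ times has $\sign=-k$ and $\chi=4-4g+k$. So $Z$ is a minimal ruled surface over a torus. Every sphere in $Z$ is homologous to a multiple of the fiber $S$, which excludes bubbling in the class $[S]$. By McDuff's theorem~\cite{Mc1}, the pseudoholomorphic spheres in this class are the fibers of a smooth fibration.

The classes $[T_\pm]$ are orthogonal null vectors in a plane of signature $(1,1)$, and they have the same non-zero area. Hence they are equal, and $K_Z=-2[T_\pm]$. Now $K_Z\cdot S=-2$ gives $T_\pm\cdot S=1$. By positivity of intersections, each of the two tori meets every fiber once and transversely.
\end{proof}

Near $T_\pm$ the fibers are graphs $z\mapsto(g(w,z),z)$, with $g(w,0)=w$ and $g$ holomorphic in $z$. Replace $g(w,z)$ by $g(w,c(|z|)z)$, where $c$ is a logarithmic cut-off function. This means that $c=0$ near $0$, that $c=1$ outside a small interval, and that $|z|\,c'(|z|)$ is uniformly small. The new graphs do not depend on the choice of the phase of $z$, and they still form a fibration. Their tangent planes are close to the complex lines with slopes $c\,\partial_zg$, so they are symplectic. Near $T_\pm$ they are the disks on which $w$ is constant.

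\subsection{Regluing}

Going back to $W$, we have a fibration $p\colon W\to T$ by symplectic annuli. We identify the base with $T$ in such a way that $p(w,\theta,s)=w$ near $Y_+$. Then $p(w,\theta,s)=h(w)$ near $Y_-$, for an orientation-preserving diffeomorphism $h$ of $T$.

This diffeomorphism is isotopic to a linear map $h_0$. In a collar of $Y_-$ we replace $p$ by $(w,\theta,s)\mapsto h_s(w)$, where $h_s$ is an isotopy equal to $h_0$ near $s=0$ and to $h$ near the inner end of the collar. The tangent planes of the new fibers are spanned by $\partial_\theta$ and a vector $\partial_s+v$ with $v$ tangent to $T$. By~\eqref{eq:normal} we have $\omega(\partial_s+v,\partial_\theta)=1$, so the fibers are still symplectic. They fit together across $Y$ to a foliation $\GG$ of $M$ by symplectic surfaces.

An oriented bundle of annuli is the product of one of its boundary circle bundles with an interval. Thus $M$ is the mapping torus of a diffeomorphism of $T\times S^1$ that covers a linear map of $T$ and preserves the orientation of the circles. The group of orientation-preserving diffeomorphisms of $S^1$ retracts onto the rotations, and every map $T\to S^1$ is homotopic to a linear one. So, by an isotopy covering the same map of $T$, we may assume that the monodromy is a linear map $L\in SL_3(\Z)$ with $L\partial_\theta=\partial_\theta$. Denoting the coordinate on the base of the mapping torus by $s$, the foliation $\GG$ is spanned by $\partial_s$ and $\partial_\theta$.

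As $b_1(M)=3$, the fixed space of $L$ has dimension two. Since $\det L=1$, we have $L=Id+N$ with $N$ of rank one and $N^2=0$. Hence $M$ is a quotient by a lattice of the group
$$
G \ = \ \R^3\rtimes_{Id+sN}\R \ \cong \ Nil^3\times\R \ ,
$$
and $\GG$ is left-invariant. The area form of $T$ pulls back to a closed left-invariant form $\rho$ with kernel $T\GG$. Let $\alpha$ be a left-invariant one-form with $\alpha(\partial_\theta)=1$. Then $ds\wedge\alpha$ is closed, and $\omega_0=\rho+ds\wedge\alpha$ is a left-invariant symplectic form.

Both $\omega$ and $\omega_0$ are positive on the leaves of $\GG$. The form $\omega\wedge\rho$ vanishes nowhere, and by~\eqref{eq:normal} it defines the orientation of $M$. It follows that $\omega+t\rho$ and $\omega_0+t\rho$ are symplectic for all $t\geq 0$, and that for large $t$ so are all their convex combinations. Thus $\omega$ is deformation equivalent to $\omega_0$.

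Finally, $G$ has a left-invariant coframe $\alpha_1,\ldots,\alpha_4$ whose only non-zero differential is $d\alpha_3=\alpha_1\wedge\alpha_2$. A closed invariant $2$-form contains no term $\alpha_3\wedge\alpha_4$. We can therefore write $\omega_0=\alpha_1\wedge\gamma_1+\alpha_2\wedge\gamma_2$, with $\alpha_1,\alpha_2,\gamma_1,\gamma_2$ an invariant coframe. The form
$$
\Omega \ = \ (\alpha_1-i\alpha_2)\wedge(\gamma_1+i\gamma_2)
$$
is closed, has real part $\omega_0$, and satisfies $\Omega^2=0$ and $\Omega\wedge\bar\Omega\neq 0$. By~\cite{G,BK} it is a holomorphic symplectic form for an integrable complex structure. This completes the proof of Theorem~\ref{t:cut}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Subsection~\ref{ss:ac} and Lemmas~\ref{l:betti}, \ref{l:adapt} and~\ref{l:cup}, we can deform $\omega$ to the first form of a couple adapted to a class with $e^2=0$ and $\beta_e\neq 0$. Proposition~\ref{p:Y} then allows us to apply Theorem~\ref{t:cut}. A compact complex surface with trivial canonical bundle and $b_1=3$ is a primary Kodaira surface~\cite{BPV}. The statement about $\eta$ follows because $\cos t\,\omega+\sin t\,\eta$ is symplectic for all $t$.
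\end{proof}

Theorem~\ref{t:main} has the following consequence for a single symplectic form.

\begin{corollary}
Let $(M,\omega)$ be a closed connected symplectic four-manifold with torsion first Chern class and odd first Betti number. If $\omega$ tames an almost complex structure that has a non-zero closed anti-invariant $2$-form, then $M$ is diffeomorphic to a primary Kodaira surface.
\end{corollary}

\begin{proof}
By Bonthrone and Zhang~\cite{BZ}, the zero set of a non-zero closed anti-invariant form $\eta$ is the support of a pseudoholomorphic curve in the canonical class. This class has zero area, so $\eta$ vanishes nowhere. Then $(\omega,\eta)$ is a definite pair.
\end{proof}

\section{Common Lagrangian tori}\label{s:even}

We now consider definite pairs for which both forms vanish on an embedded torus. The $K3$ surface and the four-torus have such pairs, the torus being a fiber of an elliptic fibration. We shall prove the converse:

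\begin{theorem}\label{t:even}
Let $(\omega,\eta)$ be a definite pair on a closed connected four-manifold $M$. If both forms vanish on an embedded torus that is non-zero in $H_2(M;\R)$, then $M$ is diffeomorphic to the $K3$ surface or to $T^4$.
\end{theorem}

By~\cite{O1}, a closed four-manifold with three closed $2$-forms spanning a positive definite subspace at every point is diffeomorphic to the $K3$ surface or to $T^4$. So it suffices to show that, after a perturbation of the pair, the almost complex structure $J$ defined by $\omega$ and $\eta$ is tamed by a symplectic form. We shall deform the given torus until its deformations fill $M$. As no taming form is available, the main point is to bound their areas.

\subsection{Deformations of curves}

The given torus is $J$-holomorphic, so its class $e$ has square zero by~\eqref{eq:adj}. Every class in $e^\perp$ is represented by a closed form vanishing on the torus. After perturbing $\eta$ we may therefore assume that the only rational classes orthogonal to $[\eta]$ are the multiples of $e$. All intersection numbers between $J$-holomorphic curves are then zero. It follows that distinct irreducible curves are disjoint, and that each is either an embedded torus or a rational curve.

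Fix a Hermitian metric for $J$, with fundamental form $F$. We write $c$ for positive constants depending only on the pair and the metric. For a vector $v$ normal to a complex line, let $\alpha_v$ and $\beta_v$ be the restrictions of $i_v\omega$ and $i_v\eta$ to the line. The line is Lagrangian for every form in the span of the pair, so $\alpha_v$ and $\beta_v$ are linearly independent if $v\neq 0$. Replacing $\eta$ by $-\eta$ if necessary, we have on every complex line
\begin{equation}\label{eq:pos}
|v|^2\,F \ \leq \ c\,\alpha_v\wedge\beta_v \ .
\end{equation}

The next lemma is McLean's argument for special Lagrangian submanifolds~\cite{McL}, which needs only that the two forms are closed.

\begin{lemma}\label{l:mclean}
Every embedded $J$-holomorphic torus $C$ has a neighborhood fibered by such tori. For an infinitesimal deformation $v$ of $C$ the forms $\alpha_v$ and $\beta_v$ are closed, and $v\mapsto[\alpha_v]$ is an isomorphism onto $H^1(C;\R)$.
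\end{lemma}

\begin{proof}
We argue as in Lemma~\ref{l:generic} with the map $v\mapsto(\exp_v^*\omega,\exp_v^*\eta)$. Now both components are exact, so the derivative $v\mapsto(d\alpha_v,d\beta_v)$ has index two. By~\eqref{eq:pos} and Stokes's theorem, $v\mapsto[\alpha_v]$ is injective on its kernel. Hence the kernel has dimension exactly two, and the derivative is onto. Non-zero elements of the kernel vanish nowhere, so the nearby tori fiber a neighborhood of $C$.
\end{proof}

Rational curves, on the other hand, do not move.

\begin{lemma}\label{l:spheres}
The union of all rational curves has three-dimensional Hausdorff measure zero. For every $2$-form $\varphi$ on $M$, the integrals of $\varphi$ over $J$-holomorphic spheres form a set of measure zero in $\R$.
\end{lemma}

\begin{proof}
Let $u\colon S^2\to M$ be a non-constant $J$-holomorphic map, and let $\xi$ be in the kernel of the linearized Cauchy--Riemann operator $D_u$. The forms $u^*\omega$ and $u^*\eta$ vanish to first order in the direction of $\xi$. This means that $\omega(\xi,du)$ and $\eta(\xi,du)$ are closed, and therefore exact. By~\eqref{eq:pos} and Stokes's theorem, $\xi$ is tangent to the image of $u$ wherever $du\neq 0$.

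Let $Z_j$ be the set of such maps with $\dim\Ker D_u=j$. Near a point of $Z_j$, the Kuranishi construction gives a $j$-dimensional manifold $P$ of smooth maps containing all the nearby $J$-holomorphic ones. At each of these $\Ker D_u\subset T_uP$, with equality if $u\in Z_j$. Countably many such manifolds cover $Z_j$. By the first paragraph, the evaluation map $P\times S^2\to M$ has rank at most two along $(P\cap Z_j)\times S^2$, and the function $u\mapsto\int u^*\varphi$ on $P$ is critical along $P\cap Z_j$. Both claims now follow from Sard's theorem in the form of~\cite[3.4.3]{F}: under a $C^\infty$ map, the set where the rank is at most $k$ has image of Hausdorff dimension at most $k$.
\end{proof}

\subsection{The area bound}

Let $U\subset M$ be the union of the embedded $J$-holomorphic tori in the class $e$. By Lemma~\ref{l:mclean} this set is open, and there is a torus bundle $\pi\colon U\to B$ over a surface, possibly disconnected. Let $a(x)$ be the area of the torus through $x\in U$.

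\begin{lemma}\label{l:grad}
If $V\subset U$ is an open union of fibers, then $\int_V|d\log a|\leq c\Vol(V)$.
\end{lemma}

\begin{proof}
Fix a fiber $C$, and write $\|\cdot\|$ for the $L^2$-norm on $C$. Choose an infinitesimal deformation $v_1\neq 0$, and define another one, $v_2$, by $[\alpha_{v_2}]=[\beta_{v_1}]$. By~\eqref{eq:pos},
\begin{align*}
\|v_2\|^2 \ &\leq \ c\int_C\alpha_{v_2}\wedge\beta_{v_2} \ = \ c\int_C\beta_{v_1}\wedge\beta_{v_2} \ \leq \ c\,\|v_1\|\,\|v_2\| \ ,\\
\|v_1\|^2 \ &\leq \ c\int_C\alpha_{v_1}\wedge\beta_{v_1} \ = \ c\int_C\alpha_{v_1}\wedge\alpha_{v_2} \ \leq \ c\int_C|v_1\wedge v_2| \ .
\end{align*}
Thus $v_1$, $v_2$ are a basis of the tangent space to $B$, and $\|v_1\|\,\|v_2\|\leq c\int_C|v_1\wedge v_2|$.

Since $a=\int_CF$, we have
$$
|da(v_i)| \ = \ \Big|\int_Ci_{v_i}dF\Big| \ \leq \ c\int_C|v_i| \ \leq \ c\sqrt a\,\|v_i\| \ .
$$
At every point of $C$ we have $|da|\,|v_1\wedge v_2|=|da(v_1)\,v_2-da(v_2)\,v_1|$. Integrating and dividing by $a$ gives
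$$
\int_C|d\log a|\,|v_1\wedge v_2| \ \leq \ c\,\|v_1\|\,\|v_2\| \ \leq \ c\int_C|v_1\wedge v_2| \ .
$$
Along $C$ the volume form of $M$ is the product of $|v_1\wedge v_2|$, the area form of $C$, and the density on $B$ dual to $v_1\wedge v_2$. The lemma follows from Fubini's theorem.
\end{proof}

Gromov compactness requires only bounds on the area and the genus. So a sequence of fibers with bounded area subconverges to a connected curve. Distinct irreducible curves are disjoint, so the limit is a multiple $mD$ of an irreducible curve. If $D$ is a torus, then the fibers in the sequence are eventually among the tori given by Lemma~\ref{l:mclean} for $D$. In this case $m=1$ and $D\subset U$. Otherwise $D$ is rational and disjoint from $U$.

\begin{proposition}\label{p:bound}
The function $a$ is bounded, and $U$ is dense. Every connected component of $M\setminus U$ is an irreducible curve whose class is a positive multiple of $e$.
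\end{proposition}

\begin{proof}
We use De Giorgi's method of truncation. Let $N_k$ be the set of points outside $U$ that are in the closure of $\{\log a\leq k\}$. It is compact and is contained in the union of the rational curves. For $j<k$ define
$$
f=\min(\max(\log a,j),k) \ \textrm{ on } U \ , \qquad f=k \ \textrm{ on } M\setminus U \ .
$$
This bounded function is locally Lipschitz on $M\setminus N_k$, and its gradient is integrable by Lemma~\ref{l:grad}. By Lemma~\ref{l:spheres}, almost every coordinate line in a chart misses $N_k$. Therefore $f\in W^{1,1}(M)$.

Let $\mu(k)$ be the volume of the complement in $M$ of $\{x\in U:\log a(x)<k\}$. Fix $j_0$ with $\mu(j_0)<\Vol(M)$. For $j\geq j_0$ the function $f-j$ vanishes on a fixed set of positive volume. The Sobolev inequality and Lemma~\ref{l:grad} give
$$
(k-j)\,\mu(k)^{3/4} \ \leq \ \|f-j\|_{L^{4/3}} \ \leq \ c'\int_M|df| \ \leq \ c'c\,\mu(j) \ ,
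$$
with $c'$ independent of $j$ and $k$. Since $4/3>1$, Stampacchia's iteration lemma~\cite[Chapter~II, Lemma~B.1]{KS} shows that $\mu(k)=0$ for some $k$. This proves the first statement.

Every $x\in M\setminus U$ now lies on a limit $m_xD_x$ of fibers. Here $D_x$ is the unique irreducible curve through $x$, which is rational, and $m_x$ is determined by $m_x[D_x]=e$. For a $2$-form $\varphi$ consider the function $x\mapsto m_x\int_{D_x}\varphi$ on $M\setminus U$. It is continuous, because any sequence of fibers through points tending to $x$ converges to $m_xD_x$ as a sequence of currents. By Lemma~\ref{l:spheres} its values form a set of measure zero, so it is constant on each component. As $\varphi$ is arbitrary, each component is a single curve $D_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:even}]
Suppose that $J$ is not tamed. By Sullivan's theorem~\cite{S} there is then a non-zero closed $J$-positive current that is zero in real homology. Consider the compact convex set of closed positive currents $S$ of mass one with $[S]\cdot e=0$. Choose a closed form $\zeta$ with positive integral over the class $e$. The function $S\mapsto S(\zeta)$ attains its minimum at an extreme point $S$, and by assumption $S(\zeta)\leq 0$.

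If $\rho$ is a non-negative $2$-form with compact support on $B$, then $\pi^*\rho$ is closed, is non-negative on complex lines, and represents a multiple of $e$. Hence $S(\pi^*\rho)=0$, which means that on $U$ the current $S$ is tangent to the fibers. Consequently $(g\circ\pi)S$ is closed for every compactly supported smooth function $g$ on $B$. If the support of $S$ meets $U$, then extremality implies that it is contained in one fiber. Otherwise the support lies in $M\setminus U$. It is connected by extremality, and so by Proposition~\ref{p:bound} it is contained in one irreducible curve.

In both cases the support and constancy theorems for normal currents~\cite[Section~4.1]{F} show that $S$ is a positive multiple of the current of integration over this curve. Its class is a positive multiple of $e$, contradicting $S(\zeta)\leq 0$. Thus $J$ is tamed, and the theorem follows from~\cite{O1}.
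\end{proof}

\subsection{Final remarks}

For even first Betti number, Donaldson's question remains open without the hypothesis of Theorem~\ref{t:even}. The argument of Section~\ref{s:tori} does not apply, because for $b^+=3$ the wall has codimension three and a circle of symplectic forms cannot link it. What is missing is either one common Lagrangian torus that is homologically essential, or a direct proof that the almost complex structure of the pair has no null-homologous positive currents. Any such proof has to use the parity of $b_1$, since the fibers of a Kodaira surface are currents of this kind.

Theorem~\ref{t:main} identifies the manifold and the deformation class of each of the two forms. We do not know whether the pair itself can be deformed, through definite pairs, to one with $A^2=-Id$.

\end{document}
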